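\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Hess}{\mathop{\rm Hess}\nolimits}
\newcommand{\Ram}{{\rm Ram}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\cal O}}
\begin{document}

\begin{center}
\large\bf Birationally rigid fibrations into Fano hypersurfaces:\\
the exact criterion over a base of any dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove that for $M\geqslant 25$ and every $m\geqslant 2$ a general
hypersurface of bidegree $(M,l)$ in $\PP^M\times\PP^m$ is a
birationally superrigid fibre space over $\PP^m$ if and only if
$l\geqslant m+1$. The dimension of the base is not bounded in terms
of $M$, so the fibres may be arbitrarily singular. The criterion is
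a particular case of a theorem on fibrations into Fano hypersurfaces
of index one in projective bundles.

Bibliography: 19 titles.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} We work over $\CC$. Let $\pi\colon V\to
S$ be a Mori fibre space. A birational map $\chi\colon
V\dashrightarrow V'$ onto the total space of a fibre space
$\pi'\colon V'\to S'$ is {\it fibre-wise} if
$\pi'\circ\chi=\bar\chi\circ\pi$ for a rational map $\bar\chi\colon
S\dashrightarrow S'$. We call $V/S$ {\it birationally superrigid} if
every birational map onto a Mori fibre space is fibre-wise, with
$\bar\chi$ birational, and is an isomorphism of the generic fibres.

We use the construction of \cite[0.3]{P15}. Let $S$ be a
non-singular projective variety of dimension $m\geqslant1$ and
${\cal L}$ a globally generated locally free sheaf of rank $M+1$ on
$S$. Let $L$ be the tautological class of $X=\PP({\cal L})$. Fix a
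very ample class $G$ on $S$, an integer $l\geqslant 3$ and a class
$R$ on $S$ such that $|R-lG|$ is free. We omit the symbols of pull
backs. Take a Zariski general divisor
$$
V\in|ML+R|
$$
with the projection $\pi\colon V\to S$. Set $H=L-\det{\cal L}$. By
adjunction and the Lefschetz theorem,
$$
K_V=-H+K_S+R,\qquad \mathop{\rm Pic}V={\mathbb Z}H\oplus\mathop{\rm Pic}S,
$$
so $V/S$ is a Mori fibre space. Set $c(M)=\frac12(M-7)(M-6)-5$.

{\bf Theorem 1.} {\it Assume that $K_S+R$ is pseudoeffective and
that either

{\rm (a)} $M\geqslant 11$ and $m<c(M)$, or

{\rm (b)} $M\geqslant 25$ and $l\geqslant m/3$.

Then every birational map of $V$ onto a fibre space with uniruled
general fibre is fibre-wise, and $V/S$ is birationally superrigid.}

{\bf Corollary 1.} {\it The variety $V$ is non-rational, and it has
no rational fibrations into uniruled varieties over a base of
dimension greater than $m$.}

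Theorem 5 of \cite{P15} requires that $m<c(M)$ and that
$K_S+(1-\frac1M)R$ be pseudoeffective. Case (a) improves the
coefficient $1-\frac1M$ to the optimal value 1. Case (b), the main
part of this paper, also removes the bound on $m$.\vspace{0.2cm}

{\bf 0.2. Hypersurfaces in a product of projective spaces.} For
$S=\PP^m$ and trivial ${\cal L}$ we obtain a necessary and
sufficient condition.

{\bf Theorem 2.} {\it Let $M\geqslant 25$, $m\geqslant 2$ and
$l\geqslant 1$. A general hypersurface $V\subset\PP^M\times\PP^m$ of
bidegree $(M,l)$ is birationally superrigid over $\PP^m$ if and only
if
$$
l\geqslant m+1.
$$
The same is true for $M\geqslant 11$ and $2\leqslant m<c(M)$.}

{\bf Proof.} For $l\geqslant m+1$ apply Theorem 1 with $R=lG$. For
$l\leqslant m$ the projection $V\to\PP^M$ is a second Mori fibre
space, and the identity map is not fibre-wise. Q.E.D.

In \cite[0.3]{P15} rigidity was shown for $m<c(M)$ and
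$l\geqslant\frac{M}{M-1}(m+1)$, and the case $l=m+1$ was explicitly
left open. In Theorem 2, for large $m$, every hypersurface of degree
$M$ occurs as a fibre, and so does the whole space $\PP^M$.

We expect the criterion to hold for {\it every} non-singular $V$,
but we do not prove this: generality is used through the conditions
(V1)--(V4) below. The case $M<25$, $m\geqslant c(M)$ is not covered
either.\vspace{0.2cm}

{\bf 0.3. The structure of the paper.} In \S 1 we reduce Theorem 1
to the existence of a certain plurisubharmonic (psh) weight on the
base. If $V/S$ is not rigid, the minimal model program turns the
base into a Mori fibre space. We show that no divisor lying over the
locus of bad fibres of $\pi$ meets its general fibre, since
otherwise that locus would contain a rational curve of small degree.
An intersection computation on a surface then gives a contradiction.

In \S 2 we check the conditions of general position and show that
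the singularities of divisors on a good fibre are controlled by
hyperplane sections. In \S 3 we construct the weight from a relative
Bergman kernel. On the bad fibres this construction only needs an
estimate for linear forms.\vspace{0.2cm}

{\bf 0.4. Historical remarks.} Pencils of Fano hypersurfaces were
studied by Pukhlikov \cite{P00} and Sobolev \cite{Sob}. Over bases
of higher dimension, Pukhlikov proved rigidity for direct products
\cite{P05}, and then for fibrations into hypersurfaces and double
spaces \cite{P15,P17} and into complete intersections
\cite{P22,P24}. In the last four papers every fibre satisfies
conditions of general position, which bounds the dimension of the
base in the examples. Our treatment of good fibres in subsection 1.2
is that of \cite{P05,P15}. Playing Nadel vanishing against a count
of polynomials, as in subsection 2.3, is an idea of Zhuang
\cite{Zh}. The positivity theorem used in \S 3 and the iteration in
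Lemma 3.2 are due to Berndtsson and P\u aun \cite{BP}; see also
\cite{PT}.

\section{Birationally rigid fibre spaces}

In this section we prove Theorem 1, postponing the check of
generality to \S 2 and case (b) of Proposition 1.2 to \S 3. From now
on ``case (b)'' means that (b) holds and (a) does not. Then
$m\geqslant c(25)=166$ and $l\geqslant 56$. We write $a(\cdot)$ for
discrepancies and $A(\cdot)=a(\cdot)+1$ for log
discrepancies.\vspace{0.2cm}

{\bf 1.1. Mobile linear systems.} Theorem 1 is a consequence of the
following fact.

{\bf Proposition 1.1.} {\it Let $\Sigma\subset|nH+Y|$ be a mobile
system, where $n\geqslant1$ and $Y\in\mathop{\rm Pic}S$. Let
$\widetilde V\to V$ be a birational morphism of non-singular
projective varieties and $\widetilde\Sigma$ the strict transform of
$\Sigma$. Then $K_{\widetilde V}+\frac1n\widetilde\Sigma$ is
pseudoeffective.}

{\bf Proof of Theorem 1.} Let $\widetilde V$ resolve $\chi\colon
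V\dashrightarrow V'$. Assume that the general fibre of $V'/S'$ is
uniruled, and let $\Sigma$ come from a very ample system on $S'$.
Then $\widetilde V$ is swept out by curves $C$ with $K_{\widetilde
V}\cdot C<0$ and $\widetilde\Sigma\cdot C=0$. By Proposition 1.1,
$n=0$, that is, $\chi$ is fibre-wise.

Now let $V'/S'$ be a Mori fibre space, and let $\Sigma$ come from a
very ample system $|-kK_{V'}+G'|$ with $G'$ ample on $S'$.
Intersecting with general curves in the fibres of $\pi'$, we get
$n\leqslant k$ from Proposition 1.1. On the other hand,
$K_{\widetilde V}+\frac1k\widetilde\Sigma\equiv\frac1kG'+\Xi$, where
$\Xi\geqslant0$ contains all divisors exceptional over $V'$. Push
this down to $V$ and restrict to a general fibre. We see that $n=k$
and that no divisor contracted by $\chi$ covers $S$.

Suppose that the strict transform of $|G|$ on $V'$ is $\pi'$-ample.
Then some positive combination of it with $G'$ is very ample. The
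strict transform of that system on $V$ is trivial on the general
fibre, which is absurd. So $\chi^{-1}$ is fibre-wise too, and
$\bar\chi$ is birational. By the Noether--Fano inequality and
property (F2) below, $\chi$ is an isomorphism of the generic fibres.
Q.E.D.\vspace{0.2cm}

{\bf 1.2. Good and bad divisors over the base.} We use the following
result \cite[Theorem 4 and subsection 2.2]{P15}. The space of
hypersurfaces of degree $M\geqslant10$ in $\PP^M$ contains an open,
projectively invariant subset ${\cal F}_{\rm reg}$, with complement
of codimension at least $c(M)$, such that for $F\in{\cal F}_{\rm
reg}$:

(F1) $F$ is factorial and terminal, $\mathop{\rm Pic}F={\mathbb
Z}H$, and the singular points of $F$ are quadratic of rank at least
8;

(F2) $(F,\frac1nD)$ is log canonical for every $D\in|nH|$, and
canonical if $D$ is a general member of a mobile system.

Call $s\in S$ {\it good} if $F_s=\pi^{-1}(s)\in{\cal F}_{\rm reg}$
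and, in case (b), $\mathop{\rm Sing}F_s$ is finite. The other points
form a closed set $S_{\rm bad}$. By Proposition 2.1 below:

(V1) $V$ is non-singular; $S_{\rm bad}$ is empty in case (a) and has
codimension at least $M$ in case (b);

(V2) $S_{\rm bad}$ contains no rational curves of $G$-degree at most
$m$.

Let $T$ be a prime divisor on a non-singular model $S^+\to S$. Call
$T$ {\it bad} if its centre on $S$ lies in $S_{\rm bad}$, and {\it
good} otherwise. For a bad divisor $A(T)\geqslant M$. If a prime
divisor $E$ over $V$ does not cover $S$, then $\ord_E$ restricts to
$b\ord_T$ on $\CC(S)$, for some $T$ and an integer $b\geqslant1$. We
say that $E$ lies over $T$ and set
$$
B(E)=A(E)-bA(T).
$$

Fix $\Sigma$ as in Proposition 1.1, the equation $g$ of one of its
members, and a rational number $N>n$. Let $T$ be good. Over the
generic point of $T$ the variety $V^+=V\times_SS^+$ is normal, the
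preimage $F_T$ of $T$ is a prime divisor, and $B(E)$ is the log
discrepancy of $E$ for the pair $(V^+,F_T)$. Set
$\mu(T)=\ord_{F_T}g$. By (F2) and inversion of adjunction
\cite[Theorem 5.50]{KM},
\begin{equation}\label{good}
B(E)\geqslant0,\qquad \ord_Eg\leqslant b\mu(T)+nB(E).
\end{equation}

For a psh weight $\psi$ on a $\QQ$-line bundle on $S$, let
$\nu_T(\psi)$ be the generic Lelong number of its pull back along
$T$. We normalize it by $\nu_T(\log|h|^2)=\ord_Th$.

{\bf Proposition 1.2.} {\it There is a psh weight $\psi$ on
$\frac1NY+\beta R$, where $\beta=\frac{n}{NM}$ in case {\rm (a)} and
$\beta=\frac9{10}+\frac1{10M}$ in case {\rm (b)}, such that the
numbers $p(T)=\nu_T(\psi)$ have the following properties:

{\rm (i)} $p(T)=\mu(T)/N$ for every good $T$;

{\rm (ii)} for every $E$ lying over a bad $T$,}
$$
\frac1N\ord_Eg\leqslant b\,p(T)+B(E)+\frac{bA(T)}{10M}.
$$

In case (a) this is easy. Let $f$ be the equation of $V$, and let
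$\ell=(\ell_1,\dots,\ell_{M-1})$ run through a sufficiently large
finite set of general tuples of sections of ${\cal L}$. The
fibre-wise resultants $\Res(f,\ell,g)$ are sections of $nR+MY$. All
fibres are irreducible and reduced, so the least order of these
sections along $T$ is $M\mu(T)$. Take
$\psi=\frac1{MN}\log\sum_\ell|\Res(f,\ell,g)|^2$.\vspace{0.2cm}

{\bf 1.3. The minimal model program on the base.} Set $\theta=1$ in
case (a) and $\theta=1-\frac{11}{10M}$ in case (b). In case (b) we
have $\theta-\beta=\frac{M-12}{10M}\geqslant\frac{13}{250}$. So in
both cases
$$
\kappa=(1-\beta/\theta)\,l>2.
$$

{\bf Proposition 1.3.} {\it Let $S^+\to S$ be a birational morphism
of non-singular projective varieties. Let ${\cal T}$ be a finite set
of prime divisors on $S^+$ containing the exceptional ones, and
$\Delta$ the sum of the bad ones. Then the following class is
pseudoeffective:}
$$
\theta(K_{S^+}+\Delta+R)+\frac1NY-\sum_{T\in{\cal T}}p(T)T.
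$$

{\bf Proof.} For a sufficiently divisible $q$ let ${\mathfrak a}$ be
the multiplier ideal of $q\psi$, and set
$p_q(T)=\frac1q\ord_T{\mathfrak a}$. By Demailly's approximation
theorem \cite{Dem}, $p(T)-A(T)/q\leqslant p_q(T)\leqslant p(T)$. By
Nadel vanishing and Castelnuovo--Mumford regularity \cite{Laz}, the
sheaf ${\mathfrak a}\otimes\OO(q(\frac1NY+\beta R)+G_0)$ is globally
generated for an ample $G_0$ independent of $q$. Set
$Y_q=\frac1NY+\frac1qG_0$. It is enough to show that
$$
\Psi=\theta(K_{S^+}+\Delta+R)+Y_q-\sum p_q(T)T
$$
is pseudoeffective. Assume the converse.

We may enlarge ${\cal T}$ and pass to a higher model. So assume that
$\sum T$ has simple normal crossings and that ${\mathfrak
a}\OO_{S^+}$ is the ideal of a divisor supported on it. Then
$Y_q+\beta R-\sum p_q(T)T$ is semiample, and $\Psi/\theta$ is the
sum of $K_{S^+}+\Delta+\kappa G$ and a semiample class. Hence
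$$
\Psi/\theta\sim_{\QQ}K_{S^+}+\Delta+\tfrac12Q+\Gamma .
$$
Here $Q$ is a general quartic section of $S$ in the embedding by
$|G|$. The divisor $\Gamma$ is general, has small coefficients, and
contains hyperplane sections with total coefficient $\kappa-2$. This
pair is dlt. By \cite[Corollary 1.3.3]{BCHM}, applied after a small
ample perturbation, its minimal model program ends with a
$\QQ$-factorial dlt Mori fibre space $S_1\to Z$. We keep the same
symbols for the images of divisors on $S_1$. Let $\Phi$ be a very
general fibre and $\sigma\colon S_1\dashrightarrow S$ the natural
map.

{\bf Step 1.} {\it The map $\sigma$ is regular outside a set of
codimension at least $3$, and $\dim\Phi\geqslant2$.}

At a general point of a subvariety of codimension 2, the klt variety
$S_1$ is locally a quotient of a manifold by a finite group acting
freely in codimension 1 \cite[Proposition 9.3]{GKKP}. If that point
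were a base point of the strict transform of $|G|$, the boundary
would have multiplicity at least $\kappa>2$ along a subvariety of
codimension 2 of the cover. This contradicts log canonicity.

The class $G$ is big on $S_1$, hence ample over $Z$. If $\Phi$ were
a curve, we would get $\Psi\cdot\Phi\geqslant\theta(\kappa-2)>0$.
This proves the claim.

Let $\Pi\subset\Phi$ be a very general complete intersection
surface. The map $\sigma$ is regular along $\Pi$ and finite on it.

{\bf Step 2.} {\it No bad divisor on $S_1$ meets $\Phi$.}

Let $T$ be such a divisor and $T_0$ a component of $T\cap\Phi$.
Slightly decrease the coefficients of the other components of
$\Delta$ and apply adjunction. We obtain a klt pair
$(T_0,\frac12Q|_{T_0}+\Gamma_0)$ with $\Gamma_0\geqslant0$ and
anti-ample log canonical class. Since $T_0$ meets $\Pi$ in a curve,
its image $S_0\subset S_{\rm bad}$ has positive dimension. Let
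$\widetilde S_0$ be a resolution of $S_0$. Being klt is an open
condition, so we may replace $Q$ by a more general quartic section,
non-singular on $\widetilde S_0$.

Adjoin to $\CC(T_0)$ the square root of the affine equation of $Q$.
The branch divisor of the resulting cover of $T_0$ is contained in
$Q|_{T_0}$, so this cover again carries a klt log Fano pair. It is
therefore rationally connected \cite{Zhang}. It dominates the double
cover of $\widetilde S_0$ branched over $Q$, whose canonical class
is the pull back of $K_{\widetilde S_0}+2G$. So the last class is
not pseudoeffective.

By \cite{BDPP}, $\widetilde S_0$ is swept out by curves $C$ with
$-K_{\widetilde S_0}\cdot C>2G\cdot C$. By the Miyaoka--Mori theorem
\cite{MM}, it is then swept out by rational curves of $G$-degree at
most $2\dim S_0\,(G\cdot C)/(-K_{\widetilde S_0}\cdot C)<m$. This
contradicts (V2).

{\bf Step 3.} {\it The computation on $\Pi$.}

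By Step 2, only finitely many points of $\Pi$ map to $S_{\rm bad}$.
Near $\Pi$ set
$$
\Ram=K_{S_1}-\sigma^*K_S\geqslant0,\qquad Y^+=Y-\sum\mu(T)T .
$$
Take general sections $x,x'$ of the globally generated sheaf ${\cal
L}^*\otimes\det{\cal L}$. The equations $f(x)=0$ and $f(x')=0$
define curves $C$ and $C'$ on $\Pi$. They belong to a mobile system
in the ample class $R+M\det{\cal L}$. We have $\Psi\cdot C<0$,
$(K_S+R)\cdot C\geqslant0$ and $p_q(T)\leqslant\mu(T)/N$. Therefore
\begin{equation}\label{neg}
Y^+\cdot C<-\theta N\,\Ram\cdot C .
\end{equation}

The sections $x,x'$ span a family of lines $\PP^1\times\Pi\subset
X\times_S\Pi$, on which $H$ restricts to $\OO_{\PP^1}(1)$. The lines
on an irreducible non-linear hypersurface have codimension at least
3 in the Grassmannian. So the line over $s\in\Pi$ lies in the fibre
of $V$ only if $f_s\equiv0$. Let $\Pi_0$ be the finite set of such
points.

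Normalize the surface $\{f=0\}\subset\PP^1\times\Pi$, and let
$\varpi\colon W\to\Pi$ be the finite part of the Stein factorization
of its projection. The fibres over $x,x'\in\PP^1$ give curves
$\overline C,\overline C'$ on $W$, which meet only over $\Pi_0$. We
have $\varpi_*\overline C=C$ and $\overline C'\leqslant\varpi^*C'$.
We use Mumford's intersection numbers on $W$. The curve $\overline
C$ is mobile, hence nef. The section $g$ shows that $n\overline
C'+\varpi^*Y^+$ is equivalent to an effective divisor. So the
projection formula gives
\begin{equation}\label{pos}
-Y^+\cdot C\leqslant n\,\overline C\cdot\overline C'\leqslant
n\sum_{s\in\Pi_0}(C\cdot C')_s .
\end{equation}

Let ${\mathfrak r}$ be the ideal generated by the coefficients of
$f$. A point $s\in\Pi_0$ is a general point of a component of
codimension 2 of the zero set of ${\mathfrak r}$ on $S_1$. Let $v$
be a divisorial valuation whose centre is that component. We claim
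that
\begin{equation}\label{ram}
v(\Ram)\geqslant(M-1)\,v({\mathfrak r}).
\end{equation}
Since $V$ is non-singular, the derivatives of $f$ along $S$ at
$\sigma(s)$ have no common zeros on $\PP^M$. So some $M+1$
coefficients of $f$ are part of a coordinate system at $\sigma(s)$.
Pass to the non-singular local cover from Step 1, where $\Ram$ is
the divisor of the Jacobian of $\sigma$. The centre of $v$ has
codimension 2. Hence, over the valuation ring, the tangent bundle
has a basis in which all but two vector fields are logarithmic along
the divisor of $v$. Such fields do not decrease $v$. So every term
of the Jacobian has at least $M-1$ factors of order at least
$v({\mathfrak r})$, which proves (\ref{ram}).

By (\ref{ram}), for divisible $k$ the equation of $k\,\Ram$ is
integral over ${\mathfrak r}^{k(M-1)}$ near $s$. On each branch of
$C$ at $s$ the order of $f(x')$ equals that of ${\mathfrak r}$. Thus
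$(\Ram\cdot C)_s\geqslant(M-1)(C\cdot C')_s$, and (\ref{pos}) gives
$Y^+\cdot C\geqslant-\frac n{M-1}\Ram\cdot C$. As $\Ram\cdot
C\geqslant 0$, this contradicts (\ref{neg}). Q.E.D.\vspace{0.2cm}

{\bf 1.4. Proof of Proposition 1.1.} Let $E$ run through the
exceptional divisors of $\widetilde V\to V$. If $E$ covers $S$, then
$\frac1N\ord_E\Sigma\leqslant a(E)$ by (F2). Choose $S^+$ and ${\cal
T}$ so that each of the other divisors $E$ lies over some $T\in{\cal
T}$. Set $e(T)=p(T)-a(T)$ for good $T$, and
$e(T)=p(T)-a(T)+\frac{A(T)}{10M}$ for bad $T$. We have
$B(E)-a(E)=1-bA(T)\leqslant-b\,a(T)$. So (\ref{good}) and
Proposition 1.2 give
$$
\frac1N\ord_E\Sigma-a(E)\leqslant b\,e(T).
$$
The class $K_S+R+\frac1NY-\sum e(T)T$ is obtained from the class in
Proposition 1.3 by adding
$$
(1-\theta)(K_S+R)+(1-\theta)\sum_{T\ \rm good}a(T)T+\sum_{T\ \rm
bad}\Bigl(\frac{A(T)}M-1\Bigr)T .
$$
So it is pseudoeffective. For rational $\varepsilon>0$ we obtain a
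$\QQ$-divisor $\Theta\equiv K_S+R+\frac1NY+\varepsilon G$ on $S$
with $\ord_T\Theta\geqslant e(T)$ for all $T\in{\cal T}$. It is
effective, since $e(T)\geqslant0$ for non-exceptional $T$. Then
$$
K_{\widetilde V}+\frac1N\widetilde\Sigma+\Bigl(1-\frac
nN\Bigr)H+\varepsilon G\equiv\Theta+\sum_E\Bigl(a(E)-\frac1N
\ord_E\Sigma\Bigr)E\geqslant0 .
$$
Let $\varepsilon\to0$ and $N\to n$. Q.E.D.

\section{Varieties of general position}

In this section we check the conditions of general position
(subsection 2.1), introduce the weights of a valuation (subsection
2.2) and study divisors on a good fibre (subsection
2.3).\vspace{0.2cm}

{\bf 2.1. The conditions of general position.} Fix a finite cover of
$X$ by charts $\CC^M\times U$ on which all the bundles are trivial.
Let $\nabla f$ and $\Hess f$ be the gradient and the Hessian matrix
of $f$ in the fibre coordinates $x_1,\dots,x_M$. We need two more
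conditions, in each chart.

(V3) At a point of $V$ where $\nabla f=0$, the components of $\nabla
f$ have independent differentials on $V$.

(V4) At a point of $V$ where $\mathop{\rm rk}\Hess f\leqslant4$,
some $\binom{M-3}2$ entries of $\Hess f$ have independent
differentials on $V$.

{\bf Proposition 2.1.} {\it A general $V$ satisfies {\rm
(V1)--(V4)}.}

{\bf Proof.} The sheaf ${\rm Sym}^M{\cal L}\otimes\OO(R)$ is
globally generated. So for general $f$ the map $(f,\nabla f,\Hess
f)$ is transversal to any given finite set of submanifolds. This
gives the smoothness of $V$ and (V3). It also gives (V4), because
the symmetric matrices of a fixed rank at most 4 have codimension at
least $\binom{M-3}2$.

For (V1) it remains to show that the forms with a curve of singular
points have codimension at least $M$. Let
$k=\lfloor\frac{M+1}2\rfloor$. Since $M\geqslant2k-1$, being
singular at $k$ distinct points imposes $k(M+1)$ independent
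conditions. The points depend on $kM$ parameters, and each form in
question has a $k$-dimensional family of such tuples. So the
codimension is at least $2k\geqslant M$.

Consider (V2) in case (b). A finite projection $S\to\PP^m$ shows
that the maps $\PP^1\to S$ of degree $d$ depend on fewer than
$(m+1)(d+1)$ parameters. A birational projection to a plane shows
that an irreducible curve of degree $d$ contains
$r_d\geqslant\frac12l\min(d,l)$ points imposing independent
conditions on $|lG|$. All these points are bad only for $f$ in a set
of codimension at least $Mr_d$. For $d\leqslant m$ the inequalities
$M\geqslant25$, $l\geqslant m/3$ and $m\geqslant166$ give
$Mr_d\geqslant(m+1)(d+1)$. Q.E.D.\vspace{0.2cm}

{\bf 2.2. The weights of a valuation.} Let $E$ be a prime divisor
over a variety of dimension $d$, with the local ring $\OO$, a
uniformizer $\tau$ and the valuation $w=\ord_E$. The derivations of
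$\OO$ preserving $(\tau)$ form a free module ${\cal D}$ of rank $d$.
They do not decrease $w$. Embed the variety, near a general point of
the centre of $E$, in a manifold with coordinates $x_1,\dots,x_r$.
The map $\partial\mapsto(\partial x_i)$ embeds ${\cal D}$ in
$\OO^r$. The exponents
$\alpha_1\geqslant\dots\geqslant\alpha_d\geqslant0$ of its
elementary divisors are the {\it weights} of $E$.

The sum $\sum\alpha_i$ is the least order of a maximal minor. It
equals $A(E)$ for a non-singular variety. For a normal hypersurface
$\{f=0\}$ it equals $A(E)+w(\nabla f)$, by the residue formula. The
theory of elementary divisors also gives:

(W) if $k$ linear forms on the saturation of ${\cal D}$ are
independent modulo $\tau$ and take values in $\tau^a\OO$ on ${\cal
D}$, then $\alpha_k\geqslant a$.\vspace{0.2cm}

{\bf 2.3. Divisors on a good fibre.} From now on boundaries may have
negative coefficients.

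{\bf Proposition 2.2.} {\it Let $M\geqslant25$, let $F\in{\cal
F}_{\rm reg}$ have isolated singularities, and let $D\equiv H$ be an
effective $\QQ$-divisor. Then for some hyperplane section $H_0$ the
pair $(F,\frac{10}9D-\frac19H_0)$ is log canonical.}

{\bf Proof.} By (F1), a component of $D$ with coefficient greater
than $\frac12$ is a hyperplane section $H_0$. If there is one, then
$\frac{10}9D-\frac19H_0\equiv H$ is effective and (F2) applies. So
assume that all coefficients are at most $\frac12$. We show that
$(F,\frac{10}9D)$ is log canonical.

For rational $0<\lambda<2$ let $J$ be the multiplier ideal of
$(F,\lambda D)$, let $Z$ be its subscheme, and let $I$ be the ideal
of $Z$ in $\PP^M$. Then $\dim Z\leqslant M-3$, and $w(J)>\lambda
w(D)-A(E)$ for every $E$. By Nadel vanishing, the sheaves $J(k)$,
$I(k)$ and $\OO_Z(k)$ have no higher cohomology for $k\geqslant1$.

{\bf Step 1.} {\it The non log canonical centres of $(F,\frac32D)$
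have dimension at most $3$.}

Let $w(D)>\frac23A(E)$. Take $\lambda$ so close to 2 that
$w(J)>\frac13A(E)$. The vanishing above and the bound on $\dim Z$
show that $I$ is $(M-1)$-regular. Hence the equation of $F$ can be
written as
$$
f=\sum_{i=0}^Mx_ih_i,\qquad h_i\in H^0(I(M-1)).
$$
Suppose that the centre of $E$ has dimension at least 4. In local
coordinates on $F$, the $3\times3$ minors of the Jacobian matrix of
the $h_i$ have order at least $3w(J)-A(E)>0$. So along the centre
the differentials $dh_i$ have rank at most 2 on $F$, and at most 3
on $\PP^M$.

The centre contains a projective threefold disjoint from
$\mathop{\rm Sing}F$. On a suitable modification of that threefold,
the $dh_i$ generate a locally free subsheaf ${\cal N}$ of the pull
back of $\Omega_{\PP^M}(M-1)$, of rank $r\leqslant3$. The section
$df=\sum x_i\,dh_i$ of ${\cal N}(1)$ has no zeros, so $c_r({\cal
N}(1))=0$. But ${\cal N}$ is globally generated, so $c_r({\cal
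N}(1))\cdot H^{3-r}\geqslant H^3>0$. This is a contradiction.

{\bf Step 2.} {\it For $\lambda<\frac32$ and every $E$ we have
$w(J)\leqslant\frac5{M-8}\sum\alpha_i$.}

By Step 1, $\dim Z\leqslant3$. A general projection $Z\to\PP^3$ is
finite, and the direct image of $\OO_Z$ is 4-regular. All sections
of $\OO_Z(4)$ come from quartic forms. Take general affine
coordinates $u_1,u_2,u_3,y_1,\dots,y_{M-3}$. It follows that the
affine ring of $Z$ is generated over $\CC[u]$ by the
$r=\binom{M+1}4$ monomials in $y$ of degree at most 4. Set
$\OO'=\OO\cap\CC(u)$; it is a field or a discrete valuation ring.
The $\OO'$-module
$$
\OO'[y]/\{h\mid w(h)\geqslant w(J)\}
$$
has $r$ generators, and so does each of its submodules.

Let $\partial_1,\dots,\partial_{M-4}$ be a basis of the derivations
in ${\cal D}$ that kill $\CC(u)$. It extends to a basis of ${\cal
D}$. By the Laplace expansion, after renumbering the $y_k$, the
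minor $\delta=\det(\partial_iy_k)_{i,k\leqslant M-4}$ has order at
most $\sum\alpha_i$. The polynomials of degree at most 5 in
$y_1,\dots,y_{M-4}$ form a free $\OO'$-module of rank
$\rho=\binom{M+1}5$. By the previous paragraph, it has a basis in
which at least $\rho-r$ elements have order at least $w(J)$. Hence
the Wronskian
$$
\det(\partial^{\bf i}y^{\bf k})_{|{\bf i}|,|{\bf k}|\leqslant5}
$$
has order at least $(\rho-r)w(J)$.

The operators $\partial^{\bf i}$ are expressed through the operators
$(\partial/\partial y)^{\bf i}$ by a block triangular matrix. Its
diagonal blocks are the symmetric powers of $(\partial_iy_k)$. So
the Wronskian is a non-zero constant times $\delta^{5\rho/(M-3)}$.
As $r/\rho=5/(M-3)$, the claim follows.

{\bf Step 3.} Set $j=w(\nabla f)$. If $j>0$, the centre of $E$ is a
singular point. By (F1), eight partial derivatives of $f$ have
independent differentials there. The saturation of ${\cal D}$ has
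corank 1 in $\OO^M$, so (W) gives $\alpha_7\geqslant j$. Thus
$A(E)+j\geqslant7j$, and in all cases
$\sum\alpha_i\leqslant\frac76A(E)$. Letting $\lambda\to\frac32$ in
Step 2, we get
$$
w(D)\leqslant\frac23\Bigl(1+\frac{35}{6(M-8)}\Bigr)A(E)\leqslant
\frac{137}{153}A(E)<\frac9{10}A(E).
$$
Q.E.D.

\section{The relative Bergman kernel}

In this section we prove Proposition 1.2 in case (b). We estimate
the orders of linear forms (subsection 3.1), construct the weight
(subsection 3.2), and bound its Lelong numbers from below and from
above (subsections 3.3 and 3.4).\vspace{0.2cm}

{\bf 3.1. Orders of linear forms.} Let $E$ lie over $T$, good or
bad. Near a general point of $E$, on a non-singular model over
$S^+$, there are analytic coordinates $(s',\tau,z)$ such that
$E=\{\tau=0\}$ and the map to $S^+$ is $(s',t)=(s',\tau^b)$. Here
$T=\{t=0\}$ and $z=(z_1,\dots,z_{M-1})$. Let $\OO$ and $\OO_0$ be
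the localizations of $\CC\{s',\tau,z\}$ and $\CC\{s',\tau\}$ at
$(\tau)$. Subsection 2.2 applies to $\OO$.

Let $\eta$ be the residue form on the fibres. Its product with a
local volume form of $S$ generates $K_V$. Hence, on the fibres,
\begin{equation}\label{eta}
\eta=({\rm unit})\cdot\tau^{B(E)}\,dz_1\wedge\dots\wedge dz_{M-1}.
\end{equation}
Let $u(E)$ be the supremum of $w(h)$ over the linear forms $h$ with
coefficients in $\OO_0$, not all divisible by $\tau$.

{\bf Lemma 3.1.} {\it The inequality $u(E)\leqslant B(E)+bA(T)/M$
holds.}

{\bf Proof.} Let $\alpha_i$ be the weights of $E$ over $V$, and set
$j=w(\nabla f)$. The fields $\partial/\partial z_i$ span a submodule
${\cal D}_0$ of $\Lambda=\ker(\nabla f)\subset\OO^M$. Choose a basis
$\xi_1,\dots,\xi_{M-1}$ of $\Lambda$ such that the derivations
$\partial_i=\tau^{\omega_i}\xi_i$ form a basis of ${\cal D}_0$,
where $\omega_1\geqslant\dots\geqslant\omega_{M-1}\geqslant0$. The
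module $\Lambda/{\cal D}_0$ embeds in $(T_V\otimes\OO)/{\cal D}$, so
$\omega_i\leqslant\alpha_i$. By (\ref{eta}),
\begin{equation}\label{sum}
B(E)=\sum\omega_i-j,\qquad\sum\alpha_i=\sum\omega_i-j+bA(T).
\end{equation}

By (V3) and (W), $\alpha_M\geqslant j$. So
$\sum\alpha_i\geqslant\omega_1+(M-1)j$, that is,
$Mj\leqslant\sum_{i\geqslant2}\omega_i+bA(T)$. Therefore
\begin{equation}\label{first}
\omega_1\leqslant B(E)+bA(T)/M .
\end{equation}

Let $h=h_0+\langle\gamma,x\rangle$ be a form as above, and set
$d=w(h)-\omega_1$. By (\ref{first}) we may assume that $d>0$. Then
$\gamma\not\equiv0\bmod\tau$, and
$\langle\gamma,\xi_i\rangle=\tau^{-\omega_i}\partial_ih$ is
divisible by $\tau^d$ for every $i$. Hence
$$
\nabla f\equiv c\gamma\mod\tau^{j+d},\qquad w(c)=j .
$$
Apply $\partial_i$, which kills $\gamma$, and pair the result with
$\xi_k$. We obtain $w(\Hess f(\xi_i,\xi_k))\geqslant j+d-\omega_i$.
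Set $a=j+d-\omega_2$, so that $w(h)=\omega_1+\omega_2-j+a$. By
(\ref{sum}) it is enough to show that
\begin{equation}\label{second}
a\leqslant\sum_{i\geqslant3}\omega_i+bA(T)/M .
\end{equation}

We may assume that $a>0$. The form $\Hess f$ vanishes modulo
$\tau^a$ on the span of $\xi_2,\dots,\xi_{M-1}$, which is saturated
of corank 2 in $\OO^M$. So for some covectors
$\zeta_i,\zeta_i'\in\OO^M$
$$
\Hess f\equiv\sum_{i=1}^2(\zeta_i\otimes\zeta'_i+\zeta'_i\otimes\zeta_i)
\mod\tau^a .
$$
In particular, (V4) applies along the centre of $E$. On ${\cal D}$,
modulo $\tau^a$, the differentials of the entries of $\Hess f$ are
$\OO$-linear combinations of the differentials of the $4M$
components of the $\zeta_i,\zeta_i'$. Eliminating the latter, we get
at least $\binom{M-3}2-4M\geqslant M+2$ forms as in (W). So
$\alpha_{M+2}\geqslant a$, and by (\ref{sum})
$$
Ma\leqslant\sum_{i\geqslant3}\alpha_i\leqslant
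\sum_{i\geqslant3}\omega_i+bA(T).
$$
This implies (\ref{second}). Q.E.D.\vspace{0.2cm}

{\bf 3.2. Construction of the weight.} We use the following theorem
(\cite[Theorem 0.1]{BP}, \cite[\S 4]{PT}).

{\it Let ${\cal X}\to U$ be a surjective projective morphism of
complex manifolds with connected fibres, $P$ a line bundle with a
psh weight $\phi$, and $k\geqslant1$. Consider the non-singular
fibres from which all sections of $kK_{{\cal X}/U}+P$ extend
locally. On each of them take $\sup|h|^2$ over the sections $h$ with
$\int|h|^{2/k}e^{-\phi/k}\leqslant1$. If this kernel is not
identically zero, then its logarithm extends to a psh weight on
$kK_{{\cal X}/U}+P$ over the whole of ${\cal X}$.}

Trivialize ${\cal L}$, $R$ and $Y$ over a ball $U\subset S$, so that
$K_{V/S}=-H$ there. Let $x\in\CC^{M+1}$ be the homogeneous
coordinates. Take $k=9$, $P=10H$ and
$\phi=\frac{10}N\log|g|^2+10(1-\frac nN)\log|x|^2$. The sections of
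$9K_{V/S}+P$ are the linear forms. For such a form set
$$
I_s(h)=\int_{F_s}|h|^{2/9}e^{-\phi/9}|\eta|^2,\qquad {\cal
K}(s,x)=\sup_{h\neq0}\frac{|h(x)|^2}{I_s(h)^9}.
$$
By Proposition 2.2 and the inequality $N>n$, for general $s$ some
$I_s(h)$ with $h\neq0$ is finite. So $\log{\cal K}$ extends to a psh
function on $\{f_s(x)=0,\ x\neq0\}$. In particular, ${\cal
K}/|x|^2$ is bounded, locally over $S$.

Let $\ell$ be a general tuple of $M-1$ global sections of ${\cal
L}$. Over a Zariski open subset of $S$ we can write
$\Res(f_s,\ell,h)=\prod_{i=1}^Mh(x^{(i)})$, with vectors $x^{(i)}$
that are locally holomorphic in $s$ and satisfy $f_s(x^{(i)})=0$.
They are unique up to order and up to factors with product 1. Set
$$
\psi_\ell(s)=\frac1{10M}\sum_{i=1}^M\log{\cal K}(s,x^{(i)}).
$$
The product $\prod|x^{(i)}|$ is locally bounded on $S$. So
$\psi_\ell$ extends to a psh function on $U$, or is identically
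$-\infty$.

Globally, $\log{\cal K}$ is a weight on $L-\det{\cal
L}+9R+\frac{10}NY$, and the resultant takes values in $R+M\det{\cal
L}$. So $\psi_\ell$ is a weight on
$$
\frac1{10}\Bigl(9R+\frac{10}NY+\frac1MR\Bigr)=\frac1NY+\beta R .
$$
By the Noetherian property, we can choose finitely many tuples
$\ell$ so that, for each good $s$ and each $h\neq0$, one of the
resultants $\Res(f_s,\ell,h)$ is non-zero. Set
$\psi=\max_\ell\psi_\ell$.\vspace{0.2cm}

{\bf 3.3. The lower bound for Lelong numbers.} We use the notation
of subsection 3.1. By the theory of elementary divisors, the linear
forms over $\OO_0$ have a basis $h_i=\tau^{u_i}\tilde h_i$ such that
the functions $\tilde h_i|_{\tau=0}$ are linearly independent over
the residue field of $\OO_0$. Here $u_i\leqslant u(E)$. After moving
the point on $E$ slightly, the $h_i$ are a holomorphic frame, and
the $\tilde h_i(s',\tau,\cdot)$ are independent for all small
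$(s',\tau)$.

By compactness, the integral of $|\sum c_i\tilde h_i|^{2/9}$ over a
polydisc in $z$ is at least a positive constant times
$\max|c_i|^{2/9}$. With (\ref{eta}) this gives, uniformly in $h$,
$$
I_s(h)^9\geqslant{\rm const}\cdot\|h\|^2\,
|\tau|^{2\left(9B(E)+u(E)-\frac{10}N\ord_Eg\right)} .
$$
This bounds ${\cal K}/|x|^2$ from above on the whole fibre. Since
$t=\tau^b$, we obtain
$$
b\,p(T)\geqslant\frac1N\ord_Eg-\frac{9B(E)+u(E)}{10}.
$$
By Lemma 3.1, this implies Proposition 1.2 (ii). If $T$ is good,
take $E=F_T$. Then $b=1$ and $B(E)=u(E)=0$, so
$p(T)\geqslant\mu(T)/N$.\vspace{0.2cm}

{\bf 3.4. The upper bound at good divisors.} Let $T$ be good. Take a
general non-singular affine curve $C\subset S^+$, transversal to $T$
at a general point $o$. Set ${\cal V}=V\times_SC$, and let $F$ be
the fibre over $o$. Shrinking $C$, we assume that the other fibres
are non-singular and that all bundles from the base are trivial.
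Write $g=t^{\mu(T)}g'$ and set $D=\frac1N\{g'=0\}$. This divisor
does not contain $F$. We denote the divisor of a linear form $h$ by
$(h)$.

{\bf Lemma 3.2.} {\it There is a linear form $h$ with coefficients
regular on $C$ and $h|_F\neq0$ such that the pair $({\cal
V},F+\frac{10}9D-\frac19(h))$ is purely log terminal.}

{\bf Proof.} By Proposition 2.2 and the inequality $N>n$, there is a
form $h_0\neq0$ such that $(F,\frac{10}9D|_F-\frac19(h_0))$ is klt.
Let $h$ be any extension of $h_0$, and set
$D_h=\frac{10}9D+\frac89(h)$. On a log resolution, write the pull
back of $K_{\cal V}+F+D_h$ as $K+F'+\Xi$, where $F'$ is the strict
transform of $F$. The choice of $h_0$ means that $h_0$ is a section
of $(H-\lfloor\Xi\rfloor)|_{F'}$. The class
$$
H-K_{\cal V}-F-D_h\equiv\frac{10}9\Bigl(1-\frac nN\Bigr)H
$$
is ample over $C$. By Kawamata--Viehweg vanishing, $h_0$ extends to
a section $h'$ of $H-\lfloor\Xi\rfloor$. As $D_h$ is effective, $h'$
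is a linear form. The pair $({\cal V},F+D_h-(h'))$ is purely log
terminal.

For a divisor $E\neq F$ over ${\cal V}$ set $w=\ord_E$ and
$d(E)=10w(D)-9A(E;{\cal V},F)$. We have shown that
$$
d(E)-w(h')<\frac89\bigl(d(E)-w(h)\bigr).
$$
Repeat the construction, starting from $h'$. The orders $w(h)$ are
integers. So after finitely many steps $d(E)-w(h)$ becomes negative
and stays negative. We can achieve this simultaneously for the
components of $D$ and the exceptional divisors of a fixed log
resolution of $({\cal V},F+D)$. The other components of $(h)$ have
negative coefficients in the boundary, so the resulting form is the
one required. Q.E.D.

Let $I'_t$ be the integral $I_t$ with $g'$ in place of $g$. By Lemma
3.2, for every $\varepsilon>0$ the function
$|t|^{-2(1-\varepsilon)}I'_t(h)$ is integrable near $o\in C$. One of
the resultants $\Res(f,\ell,h)$ does not vanish at $o$. So on $C$
near $o$
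$$
10\psi\geqslant\frac{10\mu(T)}N\log|t|^2-9\log I'_t(h)-{\rm const}.
$$
On the other hand, $\psi\leqslant p(T)\log|t|^2+{\rm const}$. Hence
$I'_t(h)\geqslant{\rm const}\cdot|t|^{-2\varepsilon_0}$, where
$\varepsilon_0=\frac{10}9(p(T)-\mu(T)/N)$. Integrability forces
$\varepsilon_0\leqslant0$. Together with subsection 3.3, this gives
$p(T)=\mu(T)/N$.

Proposition 1.2 is proved, and with it Theorem 1. Q.E.D.

\end{document}
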